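\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\At}{\widetilde A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\NK}{N_{\rm KLT}}

\title{Shorter Relations between Gravity and Yang-Mills Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using BCJ-relations, we construct explicit tree-level Kawai-Lewellen-Tye
relations with fewer terms than the shortest classical form. They have ten
terms instead of twelve at six points and are shorter for every $n\ge 8$, with
asymptotic ratio $\sqrt{27/32}$. We also prove that any such relation with a
polynomial kernel, on any sets of color orderings, has at least
$((n-4)!)^2/16^{\,n-4}$ terms. The same bound holds for a class of rational
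kernels that includes the new ones.
\end{abstract}

\section{Introduction}

Tree amplitudes of gravity are very hard to obtain from Feynman rules, yet they
are bilinear in the much simpler color-ordered amplitudes of Yang-Mills theory.
This was found in string theory by Kawai, Lewellen and Tye (KLT)~\cite{KLT},
and the $n$-point field theory expression was written down in~\cite{BDPR}.
Bjerrum-Bohr, Damgaard, Feng and S{\o}ndergaard~\cite{BDFS} proved it by
on-shell recursion, as one member of a family of relations with
$(n-3)!\,j!\,(n-3-j)!$ terms. The members of this family are connected by the
relations of Bern, Carrasco and Johansson (BCJ)~\cite{BCJ,BDV,St,FHJ,CDF}. The
shortest of them has
\begin{equation}\label{NKLT}
\NK=(n-3)!\,\Big\lfloor\frac{n-3}{2}\Big\rfloor!\,
\Big\lceil\frac{n-3}{2}\Big\rceil!
\end{equation}
terms, which is the number already reached in~\cite{KLT}.

The kernel of these relations is now well understood~\cite{BDSV,CHY1,FMM}.
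Cachazo, He and Yuan showed that it is the inverse of a matrix of biadjoint
scalar amplitudes~\cite{CHY2}, and Mizera extended this to string
theory~\cite{Miz}. Every pair of bases of $(n-3)!$ orderings therefore gives a
KLT-relation. A generic pair needs close to $((n-3)!)^2$ terms, and
\eqref{NKLT} is smaller because the matrix is block diagonal for the bases
of~\cite{KLT}. The search for the KLT-relation with the fewest terms has been
taken up most recently by Cachazo and Longia~\cite{CL}. They proved that the
largest non-singular diagonal submatrix of the biadjoint matrix is
exponentially smaller than $(n-3)!$, so that no pair of bases gives a diagonal
kernel at large $n$. To our knowledge no relation shorter than \eqref{NKLT} has
been given, and no lower bound of comparable size has been established for
general sets of orderings.

In this paper we obtain both. First, we extend the family of~\cite{BDFS} by a
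second integer parameter. The new relations have fewer than $\NK$ terms for
$n=6$ and for every $n\ge8$, and the ratio tends to $\sqrt{27/32}\approx0.92$
at large $n$. Their kernels are rational, with linear denominators that cancel
in the sum. Second, we show that no KLT-relation with a polynomial kernel has
fewer than
\begin{equation}\label{lower}
\left(\frac{(n-4)!}{4^{\,n-4}}\right)^{2}
\end{equation}
terms. The orderings may be chosen freely here and need not form bases. The
bound also covers all rational kernels that stay finite on a certain family of
collinear configurations, among them the new ones. Within this class the
shortest relation thus has $(n!)^2e^{-\Theta(n)}$ terms.

The paper is arranged as follows. Section~2 recalls the results we use,
presents the new relations, beginning at six points, and counts their terms.
Section~3 proves them. Section~4 proves the lower bound, and we conclude in
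section~5. Two calculations are placed in appendices.

\section{KLT-relations}

\subsection{Notation and known results}

We write $s_J=(\sum_{i\in J}p_i)^2$ and $d=n-3$. Let $A$ and $\At$ be
color-ordered Yang-Mills tree amplitudes with the same momenta and independent
polarizations, and let $M_n$ be the gravity amplitude of the product states. By
a \emph{KLT-relation} we mean an identity
\begin{equation}\label{general}
M_n=\sum_{w,w'}A(w)\,K(w|w')\,\At(w')
\end{equation}
that holds in every spacetime dimension, where $w,w'$ are cyclic orderings and
the kernel $K$ is rational in the $s_{ij}$. Its terms are the pairs with
$K(w|w')\neq0$. Since the dimension is arbitrary, the $s_{ij}$ are constrained
only by momentum conservation.

For a sequence of legs $w$ and a subset $\beta$ of them, define
\begin{equation}
X_\beta(w)=\sum_{i\in\beta}\ \sum_{l\text{ before }i\text{ in }w}s_{il}\,.
\end{equation}
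Let $\alpha\sh\beta$ be the set of shuffles of two sequences and $\beta^T$ the
reversed sequence. The Kleiss-Kuijf relations~\cite{KK} and the general
BCJ-relations, as proven in~\cite{CDF}, read
\begin{gather}
A(\beta,1,\alpha,n)=(-1)^{|\beta|}\sum_{\sigma\in\alpha\sh\beta^T}
A(1,\sigma,n)\,,\label{KKrel}\\
\sum_{\sigma\in\alpha\sh\beta}X_\beta(1,\sigma)\,A(1,\sigma,n)=0\,.
\label{BCJrel}
\end{gather}
We call any function of orderings that obeys \eqref{KKrel} and \eqref{BCJrel}
a \emph{solution}. If $\alpha$ ends with leg $n-1$, the term
$\sigma=(\alpha,\beta)$ of \eqref{BCJrel} has coefficient
$-s_{\{n\}\cup\beta}$, and all other terms have fewer legs after $n-1$. A
solution is thus fixed recursively by its $d!$ values $A(1,\sigma,n-1,n)$,
provided that
\begin{equation}\label{nopole}
s_{\{n\}\cup\beta}\neq0\qquad\text{for all nonempty }
\beta\subset\{2,\ldots,n-2\}\,.
\end{equation}

For two orderings $\sigma,\tau$ of the same set of legs we use the functions
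\begin{equation}
\cS^<[\sigma|\tau]=\prod_i\Big(s_{i1}+\!\!
\sum_{\substack{l\text{ before }i\\ \text{in }\sigma\text{ and }\tau}}\!\!
s_{il}\Big),\qquad
\cS^>[\sigma|\tau]=\prod_i\Big(s_{i,n-1}+\!\!
\sum_{\substack{l\text{ after }i\\ \text{in }\sigma\text{ and }\tau}}\!\!
s_{il}\Big).
\end{equation}
After reflecting the ordering of $\At$, the main result of~\cite{BDFS} is
\begin{equation}\label{old}
M_n=-\sum_{\sigma}A(1,\sigma_L,\sigma_R,n-1,n)\sum_{\tau,\tau'}
\cS^<[\sigma_L|\tau]\,\cS^>[\sigma_R|\tau']\,\At(1,\tau,n,\tau',n-1)\,.
\end{equation}
Here $\sigma=(\sigma_L,\sigma_R)$ runs over the orderings of
$\{2,\ldots,n-2\}$, while $\tau$ and $\tau'$ run over the permutations of
$\sigma_L$ and $\sigma_R$. In~\cite{BDFS} the cut between $\sigma_L$ and
$\sigma_R$ is placed after a fixed number of legs. However, the shifting
formula in the appendix of that paper holds for each $\sigma$ separately and
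uses only BCJ-relations. \emph{The position of the cut may therefore depend on
$\sigma$.} For any two solutions we denote the right-hand side of \eqref{old}
by $\langle A,\At\rangle$.

We also need the biadjoint scalar amplitudes $m(w|w')$~\cite{CHY2,DG}. Up to a
sign, $m(w|w')$ is the sum of the cubic trees that are planar in both
orderings, so it vanishes if there are none. It obeys the Kleiss-Kuijf and
BCJ-relations in each argument, for any choice of the two end legs, and as a
matrix it has rank $d!$. For generic momenta the solutions hence form a space
of dimension $d!$, spanned by the functions $m(\,\cdot\,|w')$. The statement
that the KLT kernel is the inverse of $m$ can be written as
\begin{equation}\label{inverse}
\big\langle m(\,\cdot\,|w'),\,m(w|\,\cdot\,)\big\rangle=\pm\,m(w|w')\,,
\end{equation}
with a conventional overall sign.

\subsection{A six-point relation with ten terms}

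Take $n=6$ in \eqref{old}, and cut each $\sigma$ just after the first of the
legs $2$ and $3$. This gives twelve terms,
\begin{align}
-M_6={}&s_{14}s_{35}\,A(1,4,2,3,5,6)\big[(s_{12}+s_{24})\At(1,4,2,6,3,5)
+s_{12}\At(1,2,4,6,3,5)\big]\nonumber\\
&+s_{12}s_{35}\,A(1,2,4,3,5,6)\big[s_{45}\At(1,2,6,3,4,5)
+(s_{34}+s_{45})\At(1,2,6,4,3,5)\big]\nonumber\\
&+s_{12}s_{45}\,A(1,2,3,4,5,6)\big[(s_{34}+s_{35})\At(1,2,6,3,4,5)
+s_{35}\At(1,2,6,4,3,5)\big]\nonumber\\
&+(2\leftrightarrow3)\,.\label{twelve}
\end{align}
We now remove the two amplitudes in which leg $4$ directly follows $(1,2)$.
With $q=s_{14}+s_{24}$, the BCJ-relations for leg $4$ are
\begin{align}
q\,A(1,2,4,3,5,6)={}&-s_{14}A(1,4,2,3,5,6)+(s_{45}+s_{46})A(1,2,3,4,5,6)
\nonumber\\&+s_{46}A(1,2,3,5,4,6)\,,\\
q\,\At(1,2,4,6,3,5)={}&-s_{14}\At(1,4,2,6,3,5)+s_{45}\At(1,2,6,3,4,5)
\nonumber\\&+(s_{34}+s_{45})\At(1,2,6,4,3,5)\,.
\end{align}
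On substitution, the products of $A(1,4,2,3,5,6)$ with the two amplitudes
$\At(1,2,6,\ldots)$ cancel between the first two lines of \eqref{twelve}. Using
$q+s_{34}+s_{45}+s_{46}=0$ we are left with
\begin{align}
M_6=-\frac1q\Big\{&s_{14}s_{24}s_{35}s_{124}\,A(1,4,2,3,5,6)\,\At(1,4,2,6,3,5)
\nonumber\\
&+s_{12}s_{34}\,A(1,2,3,4,5,6)\big[(q-s_{35})s_{45}\At(1,2,6,3,4,5)
+s_{35}s_{46}\At(1,2,6,4,3,5)\big]\nonumber\\
&+s_{12}s_{35}s_{46}\,A(1,2,3,5,4,6)\big[s_{45}\At(1,2,6,3,4,5)
+(s_{34}+s_{45})\At(1,2,6,4,3,5)\big]\Big\}\nonumber\\
&+(2\leftrightarrow3)\,,\label{ten}
\end{align}
where the exchange also acts on $q$. This relation has ten terms. Its kernel
has blocks of sizes $1,2,1,2$, in place of the usual $2,2,2$.

\subsection{The general expression}

Split the legs $\{2,\ldots,n-2\}$ into a set $H$ of $h$ legs and a set of
$r=d-h$ \emph{floating} legs. All $n-r$ legs that are not floating will be
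called \emph{anchors}. Fix an integer $j$ with $1\le j\le h$. The example above
has $H=\{2,3\}$ and $j=r=1$.

The blocks of the new kernel are labelled by the subsets
$I\subset\{2,\ldots,n-2\}$ with $|I\cap H|=j$. Let $\bar I$ be the complement
of $I$ in $\{2,\ldots,n-2\}$, and define two sets of orderings,
\begin{equation}\label{bases}
\cL_I=\{(1,\alpha,\gamma,n)\}\,,\qquad
\cR_I=\{(1,\tilde\alpha,n,\tilde\gamma,n-1)\}\,,
\end{equation}
where
\begin{itemize}
\item $\alpha$ and $\tilde\alpha$ are orderings of $I$ that end with a leg of
$H$;
\item $\gamma$ is an ordering of $\bar I\cup\{n-1\}$ that begins with an anchor
and has $n-1$ after all its legs from $H$;
\item $\tilde\gamma$ is any ordering of $\bar I$.
\end{itemize}

The kernel is built from $\cS^<$, $\cS^>$ and two linear maps on formal sums of
orderings. An ordering of $I$ can be written uniquely as $(\alpha,\beta)$, with
$\alpha$ ending in a leg of $H$ and $\beta$ floating. The map $\rho_{\rm in}$
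leaves it unchanged if $\beta$ is empty, and otherwise
\begin{equation}\label{rhoin}
\rho_{\rm in}(\alpha,\beta)=-\sideset{}{'}\sum_{\sigma\in\alpha\sh\beta}
\frac{X_\beta(1,\sigma)}{X_\beta(1,\alpha,\beta)}\ \rho_{\rm in}(\sigma)\,.
\end{equation}
Likewise an ordering of $\bar I\cup\{n-1\}$ is $(\beta,\gamma)$, with $\beta$
floating and $\gamma$ beginning with an anchor. The map $\rho_{\rm out}$ leaves
it unchanged if $\beta$ is empty, and otherwise
\begin{equation}\label{rhoout}
\rho_{\rm out}(\beta,\gamma)=-\sideset{}{'}\sum_{\sigma\in\beta\sh\gamma}
\frac{X_\beta(1,I,\sigma)}{X_\beta(1,I,\beta)}\ \rho_{\rm out}(\sigma)\,.
\end{equation}
The order of the legs in $I$ is irrelevant here. A prime on a sum omits the
ordering that stands on the left-hand side. Each step shortens $\beta$, so both
recursions end after at most $r$ steps. Writing $\rho(\tau)|_\alpha$ for the
coefficient of $\alpha$ in $\rho(\tau)$, we set
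\begin{equation}\label{kernels}
K^{\rm in}_I[\alpha|\tilde\alpha]=\sum_{\tau}\cS^<[\alpha|\tau]\,
\rho_{\rm in}(\tau)\big|_{\tilde\alpha}\,,\qquad
K^{\rm out}_I[\gamma|\tilde\gamma]=\sum_{\tau}
\rho_{\rm out}(\tau,n-1)\big|_{\gamma}\,\cS^>[\tau|\tilde\gamma]\,,
\end{equation}
with $\tau$ running over all orderings of $I$ and of $\bar I$, respectively.

\emph{For every choice of $H$ and $j$, the gravity amplitude is}
\begin{equation}\label{new}
M_n=-\sum_{I}\ \sum_{\alpha,\gamma,\tilde\alpha,\tilde\gamma}
A(1,\alpha,\gamma,n)\,K^{\rm in}_I[\alpha|\tilde\alpha]\,
K^{\rm out}_I[\gamma|\tilde\gamma]\,
\At(1,\tilde\alpha,n,\tilde\gamma,n-1)\,,
\end{equation}
where the inner sum is over $\cL_I\times\cR_I$. For $r=0$ both maps are the
identity and \eqref{new} is the relation of~\cite{BDFS}. For the choice made in
the example it is \eqref{ten}.

\subsection{The number of terms}

Suppose that $I$ contains $k$ floating legs. There are $j\,(j+k-1)!$ choices of
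$\alpha$ or $\tilde\alpha$, and $(d-j-k)!$ choices of $\tilde\gamma$. To count
the $\gamma$, order its anchors in $(h-j)!$ ways and insert the $r-k$ floating
legs one at a time, never in front. This also gives $(d-j-k)!$. Thus
\begin{equation}
|\cL_I|=|\cR_I|=b_k\equiv j\,(j+k-1)!\,(d-j-k)!\,.
\end{equation}
In terms of rising factorials, Vandermonde's identity gives
\begin{equation}\label{total}
\sum_I|\cL_I|=\sum_I|\cR_I|=h!\sum_{k=0}^r\binom rk (j)_k\,(h-j+1)_{r-k}
=h!\,(h+1)_r=d!\,.
\end{equation}
The number of products in \eqref{new} is
\begin{equation}\label{count}
N(j,r)=\binom hj\sum_{k=0}^r\binom rk\,b_k^{\,2}\,.
\end{equation}

One floating leg is enough to beat \eqref{NKLT} for even $n$, and two are
enough for odd $n\ge9$. Direct substitution gives
\begin{align}
d=2e+1,\ e\ge1:&\qquad\frac{N(e,1)}{\NK}=1-\frac{e}{(e+1)(2e+1)}\,,\\
d=2e,\ e\ge2:&\qquad\frac{N(e-1,2)}{\NK}=1-\frac{e-2}{e\,(2e-1)}\,.
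\end{align}
The first few values are
\begin{center}
\begin{tabular}{c|rrrrr}
$n$&6&7&8&9&10\\\hline
$\NK$&12&96&1440&25920&725760\\
$N$&10&96&1248&24192&648000
\end{tabular}
\end{center}
At large $n$ it is better to let a quarter of the legs float. We show in
Appendix~\ref{appA} that for $r=\lfloor d/4\rfloor$ and $j=\lceil h/2\rceil$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{N(j,r)}{\NK}=\sqrt{\frac{27}{32}}\,.
\end{equation}

\section{Proof of the new KLT-relations}

The proof follows the six-point example. We rewrite \eqref{old} on the
orderings \eqref{bases}, show that the resulting kernel is block diagonal, and
then read off the blocks. Let $\cL$ and $\cR$ be the unions of all $\cL_I$ and
of all $\cR_I$.

\subsection{Change of basis}

In \eqref{old}, cut each $\sigma$ immediately after its $j$th leg from $H$, and
let $I$ be the set of legs in $\sigma_L$. In an ordering that starts with leg
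$1$, call the place between the $j$th leg of $H$ and the next anchor \emph{the
gap}. An ordering of $A$ in \eqref{old} belongs to $\cL_I$ if its gap is empty.
In an ordering of $\At$ the gap lies just before leg $n$, and the ordering
belongs to $\cR_I$ if the gap is empty.

We empty the gap by the recursive use of \eqref{BCJrel} that leads to the usual
minimal basis~\cite{CDF}. If the gap of $(1,\alpha,\beta,\gamma,n)$ holds the
floating legs $\beta$, then
\begin{equation}\label{step}
A(1,\alpha,\beta,\gamma,n)=-\sideset{}{'}\sum_{\sigma\in(\alpha,\gamma)\sh\beta}
\frac{X_\beta(1,\sigma)}{X_\beta(1,\alpha,\beta)}\,A(1,\sigma,n)\,.
\end{equation}
The denominator is $s_{\{1\}\cup\alpha\cup\beta}-s_{\{1\}\cup\alpha}$, which is
nonzero for generic momenta. Every ordering on the right has the same order of
anchors and fewer legs in the gap. Repeating the step therefore expands $A$ on
$\cL$. The same formula, with $n-1$ as the last leg, expands $\At$ on $\cR$. We
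obtain, for any two solutions,
\begin{equation}\label{KLR}
\langle A,\At\rangle=\sum_{w\in\cL,\ w'\in\cR}A(w)\,K(w|w')\,\At(w')\,.
\end{equation}

A leg that is outside the gap stays on its side of the gap in all later steps.
For $A$, the legs in the gap initially lie outside $I$, while for $\At$ they
initially belong to $I$. A term of \eqref{old} with cut $I$ therefore
contributes only to
\begin{equation}\label{nested}
\cL_{I'}\times\cR_{I''}\qquad\text{with}\qquad I'\supseteq I\supseteq I''\,.
\end{equation}

\subsection{Block structure}

Inserting biadjoint amplitudes in \eqref{KLR} and using \eqref{inverse} gives
the matrix identity
\begin{equation}\label{mKm}
m=\pm\,m(\,\cdot\,|\cR)\,K^T\,m(\cL|\,\cdot\,)\,.
\end{equation}
The matrix $m$ has rank $d!$, and $\cL$ and $\cR$ have $d!$ elements by
\eqref{total}. The rows $\cL$ are thus a basis of the row space of $m$, and the
columns $\cR$ a basis of its column space. It follows that $m(\cL|\cR)$ is
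invertible, and \eqref{mKm} gives $K^T=\pm\,m(\cL|\cR)^{-1}$. So $K$ is block
diagonal if
\begin{equation}\label{orth}
m(w|w')=0\qquad\text{for}\quad w\in\cL_I\,,\quad w'\in\cR_{I'}\,,\quad
I\neq I'\,.
\end{equation}

To prove \eqref{orth}, suppose that a cubic tree $T$ is planar in both $w$ and
$w'$. Let $T_0$ be the subtree spanned by the anchors, rooted at leg $n$. Read
cyclically from the root, the anchors appear in the orders
\begin{equation}
w:\ (1,\ldots,n-1)\,,\qquad\qquad
w':\ (\tilde\gamma_0,\,n-1,\,1,\,\tilde\alpha_0)\,,
\end{equation}
where the subscript means that floating legs are dropped. The vertex next to
the root splits each of these sequences into an initial and a final part. By
the first sequence, it separates $1$ from $n-1$. By the second, the branch that
contains $1$ is then $J=\{1\}\cup(I'\cap H)$. This branch is an initial part of
the first sequence and has $j$ legs from $H$, so that $I\cap H=I'\cap H$. Let
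$\epsilon$ be the edge of $T_0$ that separates $J$ from the other anchors.

Now consider the subtree spanned by the anchors and one floating leg $i$. It is
obtained by attaching $i$ to an edge of $T_0$. Planarity requires this edge to
lie on the path joining the nearest anchors on the two sides of $i$, both in
$w$ and in $w'$. By the definition \eqref{bases}, these two anchors in $w$ are
both in $J$ if $i\in I$, and both outside $J$ if $i\notin I$. In either case
the path avoids $\epsilon$, and $i$ is attached on the $J$ side of $\epsilon$
precisely when $i\in I$. The same reasoning for $w'$ shows that it is attached
on that side precisely when $i\in I'$. Hence $I=I'$, which proves \eqref{orth}.

\subsection{The diagonal blocks}

We now know that all contributions to \eqref{nested} with $I'\neq I''$ cancel.
If $I'=I''$, then both sets equal $I$. The diagonal block $I$ is thus obtained
from the terms of \eqref{old} with cut $I$, keeping in \eqref{step} only the
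shuffles that do not change $I$.

For $A$ these are the shuffles that leave all of $\beta$ after $\alpha$. They
do not affect $\sigma_L$, and they act on $(\sigma_R,n-1)$ as $\rho_{\rm out}$.
For $\At$ they are the shuffles that leave all of $\beta$ before $n$. They do
not affect $\tau'$, and they act on $\tau$ as $\rho_{\rm in}$. The block is
therefore $-K_I^{\rm in}K_I^{\rm out}$, with the factors given by
\eqref{kernels}, and \eqref{new} is proven.

\section{A lower bound on the number of terms}

Let $n\ge5$. We put $a=n-2$ and $b=n-1$, and call the $\ell=n-4$ legs
$2,\ldots,n-3$ \emph{collinear}. Consider the two-parameter family of
invariants in which, for collinear $i$ and $i'$,
\begin{equation}\label{special}
\begin{gathered}
s_{ii'}=0\,,\qquad s_{i1}=s_{ia}=1\,,\qquad s_{ib}=s_{in}=-1\,,\\
s_{ab}=s_{1n}=u\,,\qquad s_{an}=s_{1b}=v\,,\qquad
s_{1a}=c\equiv-u-v-\ell\,,\qquad s_{bn}=\ell-u-v\,.
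\end{gathered}
\end{equation}
Momentum conservation holds for every leg. We call a kernel \emph{regular} if
there is a point of \eqref{special} with $uv(u+v)\neq0$ at which none of its
entries is singular. Polynomial kernels are regular. So are the kernels of
\eqref{new}, since on \eqref{special} each denominator in \eqref{rhoin} and
\eqref{rhoout} equals $|\beta|$, $2|\beta|$, or $c$ plus an integer.

\emph{Every KLT-relation with a regular kernel has at least
$(\ell!)^2/16^{\ell}$ terms.} This is the bound \eqref{lower}. To prove it we
construct many solutions at the point \eqref{special}, each of which vanishes
on almost all orderings, and test the kernel on pairs of them.

\subsection{Testing a kernel on special solutions}

We first check that such a test is legitimate. The transmutation operators of
Cheung, Shen and Wen~\cite{CSW} are differential operators in the products of
polarizations with polarizations and momenta. They do not act on the $s_{ij}$,
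and they turn $A(w)$ into $m(w|w')$ for any chosen $w'$. Subtract \eqref{old}
from a relation \eqref{general} and apply these operators to both sets of
polarizations. Since the biadjoint amplitudes span the solutions, we find that
\begin{equation}\label{test}
\sum_{w,w'}f(w)\,K(w|w')\,g(w')=\langle f,g\rangle
\end{equation}
for any two solutions $f,g$ at generic momenta.

At the point \eqref{special}, the invariant $s_{\{n\}\cup\beta}$ equals $v$ if
$a\in\beta$ and $-|\beta|$ otherwise, so \eqref{nopole} holds. Given a solution
$f$ at this point, keep its $d!$ values $f(1,\sigma,n-1,n)$ constant and
determine the others at nearby momenta by the recursion above \eqref{nopole}.
For generic momenta the result is a solution, because the solutions there have
dimension $d!$. It tends to $f$ at the special point. The same argument applies
to a function $g$ that obeys \eqref{KKrel} and \eqref{BCJrel} with $b$ and $n$
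interchanged, since \eqref{special} is symmetric under
$b\leftrightarrow n$, $u\leftrightarrow v$. For a regular kernel,
\eqref{test} therefore holds for such $f$ and $g$ at the special point as well.

\subsection{Solutions with few nonzero orderings}

We regard orderings as words in non-commuting letters, as is common in this
context (see, e.g.,~\cite{FMM}), and set every word with a repeated letter to
zero. Let $D$ multiply a word by the number of its collinear letters. For any
ordering $x=(x_1,\ldots,x_\ell)$ of the collinear legs, define
\begin{equation}
G=(1+x_1)\cdots(1+x_\ell)\,,\qquad G^{-1}=(1-x_\ell)\cdots(1-x_1)\,,\qquad
Z=G^{-1}DG\,.
\end{equation}
Here $Z$ is the sum over $k$ of the letter $x_k$ conjugated by
$(1+x_{k+1})\cdots(1+x_\ell)$. Since $(1+x_k)\,Y\,(1-x_k)=Y+[x_k,Y]$, both $Z$
and $DZ$ are Lie polynomials, that is, sums of nested commutators. With
$C=[a,b]$, put
\begin{equation}\label{Phi}
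\Phi=u^2\,ab+u\,ZC+\Lambda\,,\qquad
\Lambda=uc\,C+u\,[[Z,a],b]+[DZ,C]\,.
\end{equation}
Let $f_x(1,\sigma,n)$ be the coefficient in $G\Phi G^{-1}$ of the word
$\sigma$, an ordering of all the legs $2,\ldots,n-1$. Define $f_x$ on the
remaining orderings by \eqref{KKrel}. We verify in Appendix~\ref{appB} that
$f_x$ obeys \eqref{BCJrel} at the point \eqref{special}.

To see on which orderings $f_x$ can be nonzero, note that \eqref{KKrel} is
equivalent to
\begin{equation}
\sum_w f_x(w,n)\,w=\sum_\sigma f_x(1,\sigma,n)\,
[\cdots[[{\bf 1},\sigma_1],\sigma_2],\cdots]\,,
\end{equation}
where ${\bf 1}$ is the letter of leg $1$. In this nested bracket a Lie
polynomial acts as a single commutator. With $\widehat Y=GYG^{-1}$, the
right-hand side is therefore the part of full length of
\begin{equation}\label{lie}
u^2\,[[{\bf 1},\widehat a],\widehat b\,]
+u\,[[{\bf 1},\widehat Z],\widehat C]+[{\bf 1},G\Lambda G^{-1}]\,.
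\end{equation}
Call a sequence of collinear legs rising if it follows the order $x$, and
falling if it follows the reverse order. The words of $G$ and $DG$ are rising,
and those of $G^{-1}$ are falling. Each of $\widehat a$, $\widehat b$,
$\widehat C$ and $\widehat Z=(DG)G^{-1}$ thus contributes a rising run followed
by a falling run. In $G\Lambda G^{-1}$, the factor $Z$ or $DZ$ contributes a
falling and a rising run between those of $G$ and $G^{-1}$. In every word of
\eqref{lie} the collinear legs hence form four consecutive runs, possibly
empty, which rise, fall, rise and fall.

A permutation of $\ell$ objects with this pattern is determined by the run to
which each object belongs. Consequently,
\begin{equation}\label{sparse}
\text{for each ordering $w$, at most $4^\ell$ of the $\ell!$ functions $f_x$
have $f_x(w)\neq0$.}
\end{equation}
For a second ordering $y$ of the collinear legs, let $g_y$ be obtained from
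$f_y$ by the exchange $b\leftrightarrow n$, $u\leftrightarrow v$. The statement
\eqref{sparse} holds equally for the $g_y$.

\subsection{Proof of the bound}

We evaluate $\langle f_x,g_y\rangle$ from \eqref{old} with $\sigma_R$ empty,
\begin{equation}
\langle f_x,g_y\rangle=-\sum_{\sigma,\tau}f_x(1,\sigma,b,n)\,
\cS^<[\sigma|\tau]\,g_y(1,\tau,n,b)\,.
\end{equation}
Let $U$ and $U'$ be the sets of collinear legs that follow $a$ in $\sigma$ and
$\tau$, and put $z=u+v$. At the point \eqref{special},
\begin{equation}
\cS^<[\sigma|\tau]=-2^{|U\cap U'|}\big(z+|U\cup U'|\big)\,.
\end{equation}
We therefore need only the sum $\varphi(U)$ of $f_x(1,\sigma,b,n)$ over all
$\sigma$ with given $U$. The words of $G\Phi G^{-1}$ that end in $b$ are
\begin{equation}
G\,\big[(u^2+uc+2uZ+DZ)\,a-u\,aZ\big]\,b\,.
\end{equation}
Summing over the orders on each side of $a$ amounts to letting the collinear
letters on that side commute. Both $Z$ and $DZ$ then become $\sum_kx_k$, and
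all dependence on the order $x$ disappears. We find
\begin{equation}
\varphi(\emptyset)=\ell(u+1)-uv\equiv\varphi_0\,,\qquad
\varphi(\{i\})=-u\,,\qquad\varphi(U)=0\quad\text{for }|U|\ge2\,.
\end{equation}
The sums for $g_y$ follow by $u\leftrightarrow v$, with
$\tilde\varphi_0=\ell(v+1)-uv$. Hence
\begin{equation}
\langle f_x,g_y\rangle=z\,\varphi_0\tilde\varphi_0
-\ell(z+1)(v\varphi_0+u\tilde\varphi_0)
+uv\big[2\ell(z+1)+\ell(\ell-1)(z+2)\big]\,.
\end{equation}
Now $\varphi_0\tilde\varphi_0=\ell^2(uv+z+1)-\ell uv(z+2)+u^2v^2$ and
$v\varphi_0+u\tilde\varphi_0=\ell(2uv+z)-uvz$. The terms of order $\ell^2$ and
$\ell$ cancel, and
\begin{equation}\label{pair}
\langle f_x,g_y\rangle=u^2v^2(u+v)\neq0\qquad\text{for all $x$ and $y$.}
\end{equation}

By \eqref{test} and \eqref{pair}, for each of the $(\ell!)^2$ pairs $(x,y)$ a
regular kernel must contain a term $(w,w')$ with $f_x(w)\neq0$ and
$g_y(w')\neq0$. By \eqref{sparse}, one term can serve at most $16^\ell$ pairs.
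There are thus at least $(\ell!)^2/16^\ell$ terms, as claimed.

\section{Conclusion}

We have embedded the KLT-relations of~\cite{BDFS} in a two-parameter family and
shown that the classical count \eqref{NKLT} is not minimal for $n=6$ or for any
$n\ge8$. The derivation uses only the Kleiss-Kuijf and BCJ-relations, so
\eqref{new} holds for the double copy of any two theories that obey them. The
saving is a constant factor, and it comes with spurious poles in the individual
terms.

The lower bound limits what further savings are possible. If $N_n$ is the
smallest number of terms in a KLT-relation with a regular kernel, then
\begin{equation}
\frac{((n-4)!)^2}{16^{\,n-4}}\ \le\ N_n\ \le\
\Big(\sqrt{\tfrac{27}{32}}+o(1)\Big)\,\NK
=\frac{(n!)^2}{2^{\,n+o(n)}}\,.
\end{equation}
In particular, no polynomial kernel has $(n!)^{2-\delta}$ terms at large $n$,
for any fixed $\delta>0$, even if many more than $(n-3)!$ orderings are used.

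Several questions remain. We have not determined the exponential rate between
$2^{-n}$ and $16^{-n}$, nor whether $96$ terms can be improved upon at seven
points. We also do not know whether a polynomial kernel can beat \eqref{NKLT}.
Finally, our bound does not apply to kernels that are singular on
\eqref{special} for every labelling of the legs, or to relations that hold only
in a fixed dimension or helicity sector. A relation with $(n!)^{2-\delta}$
terms would have to be of one of these kinds.

\appendix

\section{The number of terms at large $n$}\label{appA}

Let $r=\lfloor d/4\rfloor$ and $j=\lceil h/2\rceil$. We write \eqref{count} as
\begin{equation}
N(j,r)=j^2\binom hj\sum_{k=0}^rt_k\,,\qquad
t_k=\binom rk\big[(j+k-1)!\,(d-j-k)!\big]^2\,.
\end{equation}
The logarithm of $t_{k+1}/t_k$ is
\begin{equation}
\lambda(k)=\log\frac{r-k}{k+1}+2\log\frac{j+k}{d-j-k}\,.
\end{equation}
For $0\le k\le r-1$, the number $j+k$ lies between $3d/8$ and $5d/8$, up to
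bounded terms. Hence, uniformly in $k$,
\begin{equation}
\lambda'(k)=-\frac{r+1}{(r-k)(k+1)}+\frac{2d}{(j+k)(d-j-k)}
\le-\frac{16-128/15+o(1)}{d}\,.
\end{equation}
Also $\lambda(r/2)=O(1/d)$. With $k=r/2+\xi$, the ratio
$t_k/t_{\lfloor r/2\rfloor}$ is therefore bounded by a constant times
$e^{-3\xi^2/d}$ for large $d$. For $\xi=O(\sqrt d)$ we have
$\lambda=-(4/r-8/d)\,\xi+O(1/d)$, so the ratio is asymptotic to
$e^{-(2/r-4/d)\xi^2}$. Dominated convergence and Stirling's formula give
\begin{equation}
\sum_kt_k\sim\frac{2^r}{\sqrt{1-2r/d}}\ \frac{4}{d^2}\,\big((d/2)!\big)^4\,,
\qquad j^2\binom hj\sim\frac{h^2}{4}\,2^h\sqrt{\frac{2}{\pi h}}\,.
\end{equation}
Since $\NK\sim2^d\sqrt{2/(\pi d)}\,((d/2)!)^4$, we obtain
\begin{equation}
\frac{N(j,r)}{\NK}\sim\frac{(1-r/d)^{3/2}}{(1-2r/d)^{1/2}}
\longrightarrow\sqrt{\frac{27}{32}}\,,
\end{equation}
which is \eqref{limit}. The value $r/d=1/4$ was chosen because it minimizes the
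middle expression.

\section{The BCJ-relations for $f_x$}\label{appB}

For an ordering $\sigma\in\alpha\sh\beta$ of all the legs $2,\ldots,n-1$ we
have $X_\alpha(1,\sigma)+X_\beta(1,\sigma)=p_n^2=0$. The relation
\eqref{BCJrel} thus only changes sign when $\alpha$ and $\beta$ are exchanged,
and we may assume $b\notin\beta$. For a word $\sigma$ containing $a$ and $b$,
define
\begin{equation}
\cB\sigma=\sum_{\beta\not\ni b}X_\beta(1,\sigma)\,
\sigma|_\beta\otimes\sigma|_{\bar\beta}\,,\qquad
\Delta\sigma=\sum_{\beta\not\ni b}\sigma|_\beta\otimes\sigma|_{\bar\beta}\,.
\end{equation}
The sums run over subsets $\beta$ of the letters of $\sigma$, with complement
$\bar\beta$. Tensors in which a letter occurs twice are set to zero. The
relations \eqref{BCJrel} for $f_x$ are the components of full length of
$\cB(G\Phi G^{-1})=0$, which we now prove. We treat separately the terms with
$a\notin\beta$ and $a\in\beta$, and label them by $\chi=0$ and $\chi=1$.

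At the point \eqref{special}, a collinear letter in $\beta$ contributes $1$ to
$X_\beta$ if it stands before both $a$ and $b$ or after both. It contributes
$2$ if it follows only $a$, and $0$ if it follows only $b$. The letter $a$
contributes $c$, plus $u$ if it follows $b$, plus the number of collinear
letters before it. When its letters are distributed over the two factors, $G$
becomes $G\otimes G$, and a Lie polynomial $P$ becomes
$P\otimes1+1\otimes P$. Using $DG=GZ$ and $DG^{-1}=-ZG^{-1}$, we get
\begin{equation}\label{conj}
\cB(G\Phi G^{-1})=(G\otimes G)\Big\{\cB\Phi+[Z\otimes1,\Delta\Phi]
+\chi\,(Z\otimes1+1\otimes Z)\,\Delta\Phi\Big\}(G^{-1}\otimes G^{-1})\,.
\end{equation}
The commutator comes from the letters of $G$ and $G^{-1}$ that lie in $\beta$.
The last term counts the letters of $G$, all of which precede $a$. We show that
the curly bracket vanishes.

For $\chi=0$ we have $\Delta\Phi=1\otimes\Phi+u\,Z\otimes C$, which commutes
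with $Z\otimes1$. The operator $\cB$ annihilates $ab$, $C$ and $[DZ,C]$, while
\begin{equation}
\cB(ZC)=DZ\otimes C\,,\qquad
\cB(Zab-aZb-bZa+baZ)=DZ\otimes(ab-2ab+ba)=-DZ\otimes C\,.
\end{equation}
The argument in the second equation is $[[Z,a],b]$. These two terms have the
same coefficient $u$ in \eqref{Phi}, so they cancel.

For $\chi=1$ only the first term of \eqref{Phi} contributes to
$\Delta\Phi=u^2\,a\otimes b$. The last two terms in the curly bracket of
\eqref{conj} give
\begin{equation}\label{extra}
u^2\big([Z,a]\otimes b+Za\otimes b+a\otimes Zb\big)\,.
\end{equation}
The rules above give for the remaining terms
\begin{align}
\cB(ab)&=c\,a\otimes b\,,\qquad\qquad\cB\,C=-u\,a\otimes b\,,\nonumber\\
\cB(ZC)&=-u\,(Za\otimes b+a\otimes Zb)\,,\nonumber\\
\cB\,[[Z,a],b]&=-u\,[Z,a]\otimes b+[DZ,a]\otimes b+a\otimes[DZ,b]\,,\nonumber\\
\cB\,[DZ,C]&=-u\,\big([DZ,a]\otimes b+a\otimes[DZ,b]\big)\,.
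\end{align}
With the coefficients of \eqref{Phi}, the two terms proportional to
$a\otimes b$ cancel each other, and so do the terms containing $DZ$. What is
left is the negative of \eqref{extra}. Hence $f_x$ obeys all the relations
\eqref{BCJrel}.

\end{document}
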